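\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}

\title[Burenkov's operator and Sobolev-Morrey spaces]
{A short proof that Burenkov's extension operator preserves Sobolev-Morrey spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Fanciullo and Lamberti that Burenkov's extension operator is bounded on Sobolev-Morrey spaces over Lipschitz open sets. It rests on a pointwise bound for the derivatives of the extension by an average over bi-Lipschitz reflections. The resulting constant is independent of the range of radii in the Morrey norm, also for unbounded sets.
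\end{abstract}

\maketitle

\section{Introduction}

An extension operator turns a function on an open set $\Omega\subset\R^n$ into a function on $\R^n$ with the same smoothness and integrability. For smooth boundaries, Hestenes~\cite{He} built such an operator from finitely many reflections. For Lipschitz boundaries, bounded extension operators from $W^{l,p}(\Omega)$ to $W^{l,p}(\R^n)$ were constructed by Calder\'on~\cite{Ca} when $1<p<\infty$, and by Stein~\cite{St} and Burenkov~\cite[Chap.~6]{Bu} when $1\le p\le\infty$. This note concerns Burenkov's operator $T$, which depends on $l$. It is defined in \eqref{defT} for subgraphs and in \eqref{defTgen} for general Lipschitz open sets.

Let $l\in\N$, $p\in[1,\infty[$ and $\delta\in\,]0,\infty]$, and let $\phi$ be any positive function on $]0,\infty[$. The generalized Morrey norm of a measurable function $g$ on an open set $U$ is
\begin{equation}\label{norm}
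\|g\|_{M^{\phi,\delta}_p(U)}=\sup_{0<r<\delta}\phi(r)^{-1/p}\,[g]_{r,U},
\qquad
[g]_{r,U}:=\sup_{x\in U}\|g\|_{L^p(B_r(x)\cap U)},
\end{equation}
where $B_r(x)$ is the open ball of center $x$ and radius $r$. Fanciullo and Lamberti~\cite[Theorem~3.1]{FL} proved that, on a Lipschitz open set $\Omega$,
\begin{equation}\label{main}
\|D^\alpha Tf\|_{M^{\phi,\delta}_p(\R^n)}\le c\sum_{|\beta|\le|\alpha|}\|D^\beta f\|_{M^{\phi,\delta}_p(\Omega)}
\end{equation}
for all $f\in W^{l,p}(\Omega)$ and $|\alpha|\le l$. In their theorem $\delta$ is finite and $c$ may depend on it, unless $\Omega$ is bounded. We give a short proof of \eqref{main} in which $c$ never depends on $\delta$ or $p$, so that $\delta=\infty$ is always allowed. See Theorem~\ref{thmgen}.

The proof in \cite{FL} estimates $Tf$ in $L^p$ on each dyadic layer outside $\Omega$ by means of Sobolev's integral representation. It then follows the pieces of a ball, which are shifted by different amounts in different layers, covers them by balls depending on a parameter, and sums over the layers. We replace these steps by one pointwise inequality. If $\Omega$ is a subgraph and $\rho(x)>0$ is the height of $x$ above the graph, then
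\begin{equation}\label{idea}
|D^\alpha Tf(x)|\le c\sum_{|\beta|=|\alpha|}\int_Q|D^\beta f(x-\rho(x)z)|\,dz,
\end{equation}
where $Q$ is a fixed bounded convex set. For each $z\in Q$ the map $x\mapsto x-\rho(x)z$ is bi-Lipschitz, so it changes Morrey norms by at most a constant factor.

The ingredients have a history. Subtracting a polynomial and applying Poincar\'e's inequality is the Bramble-Hilbert argument~\cite{BH}, used for extension operators by Jones~\cite{Jo}. The same cancellation of polynomials underlies the proofs in \cite{Bu,FL}. Averages of reflections go back to Stein~\cite{St}, whose operator is defined as one; here they serve only as a majorant and need not be smooth. Pointwise bounds for extensions by the maximal function are also familiar, see e.g.~\cite{HKT}, but unlike \eqref{idea} they give no $L^1$ estimate.

Section 2 treats subgraphs, and Section 3 passes to general Lipschitz open sets.

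Among related contributions, Lamberti and Violo~\cite{LVi} proved \eqref{main} for Stein's operator by means of a Hardy-type inequality, and Lamberti and Vespri~\cite{LVe} adapted the proof in \cite{FL} to H\"older domains. Zhu, Yang and Yuan~\cite{ZYY} obtained extension theorems for Sobolev spaces built on ball Banach function spaces, by extrapolation from weighted estimates and under an assumption on the maximal operator.

\section{Burenkov's operator on elementary Lipschitz domains}

We write $x=(\bar x,x_n)\in\R^{n-1}\times\R$ and $|\nabla^m f|=\sum_{|\beta|=m}|D^\beta f|$. We always take Borel representatives of measurable functions. Two standard facts are needed; for the first, compare \cite[Lemma~3]{LVi}.

\begin{lemma}\label{cover}
Let $U$ be open, and let $E\subset U$ be a measurable set contained in a ball of radius $\tau r$ with arbitrary center. Then
$\int_E|g|^p\le(2\tau+1)^n[g]_{r,U}^p$ for every measurable $g$ on $U$.
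\end{lemma}

\begin{proof}
Take a maximal set of points of $E$ with mutual distances at least $r$. The balls of radius $r/2$ centered at these points are disjoint and lie in a ball of radius $\tau r+r/2$, so there are at most $(2\tau+1)^n$ points. By maximality, the balls of radius $r$ with the same centers cover $E$.
\end{proof}

The second is Poincar\'e's inequality. If $Q$ is bounded, open and convex and $u\in W^{m,1}(Q)$, there is a polynomial $\Pi$ of degree less than $m$ (with $\Pi=0$ if $m=0$) such that
\begin{equation}\label{poin}
\int_Q|u-\Pi|\,dz\le c(Q,m)\int_Q|\nabla^m u|\,dz .
\end{equation}
For $m=1$, with $\Pi$ the mean of $u$, see \cite[(7.45)]{GT}. For $m>1$, choose the coefficients of $\Pi$, from the top degree down, so that $D^\beta(u-\Pi)$ has mean zero for all $|\beta|<m$, and iterate the case $m=1$.

\subsection{Unbounded subgraphs}

Let $\varphi:\R^{n-1}\to\R$ have Lipschitz constant at most $M$, and put
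\[
\rho(x)=x_n-\varphi(\bar x),\qquad \Omega=\{\rho<0\},\qquad G=\{\rho>0\},\qquad A=16(M+1).
\]
Burenkov's construction starts from functions $\psi_k\in C^\infty(\R^n)$, $k\in\Z$, and a kernel $\omega\in C_c^\infty(\R^n)$. We use only the following properties of them:
\begin{gather}
\begin{gathered}
\sum_{k\in\Z}\psi_k=1\ \text{ on }G,\qquad |D^\alpha\psi_k|\le c(\alpha)2^{k|\alpha|},\\
\supp\psi_k\subset\{2^{-k-2}<\rho\le2^{-k+1}\};
\end{gathered}\label{psi}\\[2mm]
\begin{gathered}
\int\omega(z)\,dz=1,\qquad \int z^\alpha\omega(z)\,dz=0\ \text{ for }0<|\alpha|\le l,\\
\supp\omega\subset\{|z|\le1,\ z_n\ge1/2\}.
\end{gathered}\label{omega}
\end{gather}
For $f\in W^{l,p}(\Omega)$, the extension is given by $Tf=f$ on $\Omega$ and
\begin{equation}\label{defT}
Tf(x)=\sum_{k\in\Z}\psi_k(x)\int f(\bar x-2^{-k}\bar z,\,x_n-A2^{-k}z_n)\,\omega(z)\,dz,\qquad x\in G.
\end{equation}
Burenkov proved that $Tf\in W^{l,p}(\R^n)$, see \cite[p.~286]{Bu}. We need this only to know that the weak derivatives of $Tf$ exist across $\partial\Omega$, and Remark~\ref{weak} derives it from the lemmas below.

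In this section $c$ denotes constants depending only on $n$, $l$, $M$, $\omega$ and the numbers $c(\alpha)$ in \eqref{psi}. Define
\[
Q=\{z\in\R^n:\ z_n-M|\bar z|>2,\ |z|<4A\},\qquad R_z(x)=x-\rho(x)z .
\]
The set $Q$ is bounded, open and convex. We think of $R_z$ as a reflection across $\partial\Omega$ in the direction $z$.

\begin{lemma}\label{refl}
Let $z\in Q$ and $L=1+4A(M+1)$. Then $R_z(G)\subset\Omega$, and
\[
L^{-1}|x-y|\le|R_z(x)-R_z(y)|\le L|x-y|\qquad\text{for all }x,y\in\R^n.
\]
\end{lemma}

\begin{proof}
For $y\in\R^n$ and $t\ge0$ we have
\begin{equation}\label{slope}
\rho(y+tz)-\rho(y)\ge t(z_n-M|\bar z|)\ge2t .
\end{equation}
If $x\in G$, the choice $y=R_z(x)$, $t=\rho(x)$ gives $\rho(R_z(x))\le-\rho(x)<0$, that is, $R_z(x)\in\Omega$.

The upper bound holds because $\rho$ is $(M+1)$-Lipschitz. For the lower bound, assume by symmetry that $t:=\rho(x)-\rho(y)\ge0$, and let $e=R_z(x)-R_z(y)$. Then $x=y+tz+e$, so \eqref{slope} gives $t\ge2t-(M+1)|e|$. Hence $t\le(M+1)|e|$ and $|x-y|\le|e|+4At\le L|e|$.
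\end{proof}

Next we prove \eqref{idea}.

\begin{lemma}\label{point}
Let $f\in W^{l,p}(\Omega)$ and $|\alpha|=m\le l$. Then $Tf\in C^\infty(G)$, and
\[
|D^\alpha Tf(x)|\le c\int_Q|\nabla^mf|(R_z(x))\,dz\qquad\text{for all }x\in G.
\]
\end{lemma}

\begin{proof}
Let $\tilde\omega(w)=A^{-1}\omega(\bar w,w_n/A)$. A change of variables turns \eqref{defT} into
\[
Tf(x)=\int K(x,y)f(y)\,dy,\qquad K(x,y)=\sum_{k\in\Z}\psi_k(x)\,2^{kn}\,\tilde\omega(2^k(x-y)).
\]
The sum is locally finite for $x\in G$, so $Tf$ is smooth there and we may differentiate under the integral sign.

By \eqref{psi}, the derivative $D^\alpha_x$ of the $k$-th term of $K$ is at most $c2^{k(n+m)}$ in absolute value. It vanishes unless
\[
t:=2^{-k}/\rho(x)\in[1/2,4[\qquad\text{and}\qquad w:=2^k(x-y)\in\supp\tilde\omega .
\]
The first condition leaves three values of $k$. The second gives $|w|\le A$ and $w_n-M|\bar w|\ge A/2-M\ge8$. Together they imply $(x-y)/\rho(x)=tw\in Q$. Therefore
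\begin{equation}\label{kernel}
|D_x^\alpha K(x,y)|\le c\,\rho(x)^{-n-m}\,\chi_Q\Big(\frac{x-y}{\rho(x)}\Big).
\end{equation}

By \eqref{omega}, convolution with $2^{kn}\tilde\omega(2^k\,\cdot)$ fixes every polynomial $P$ of degree at most $l$. Since $\sum_k\psi_k=1$, we get $\int K(x,y)P(y)\,dy=P(x)$ on $G$, and so
\begin{equation}\label{repro}
\int D_x^\alpha K(x,y)P(y)\,dy=D^\alpha P(x),\qquad x\in G .
\end{equation}

Now fix $x\in G$ and let $u(z)=f(x-\rho(x)z)$. By Lemma~\ref{refl} the set $x-\rho(x)Q$ lies in $\Omega$, so $u\in W^{m,1}(Q)$. Take $\Pi$ as in \eqref{poin}, and let $P$ be the polynomial with $P(x-\rho(x)z)=\Pi(z)$ for all $z$. Its degree is less than $m$, so $D^\alpha P=0$. By \eqref{repro}, \eqref{kernel} and \eqref{poin},
\begin{align*}
|D^\alpha Tf(x)|&=\Big|\int D_x^\alpha K(x,y)\,\big(f(y)-P(y)\big)\,dy\Big|\\
&\le c\,\rho(x)^{-m}\int_Q|u-\Pi|\,dz\le c\,\rho(x)^{-m}\int_Q|\nabla^mu|\,dz .
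\end{align*}
This is the claim, because $|\nabla^mu|(z)=\rho(x)^m|\nabla^mf|(R_z(x))$.
\end{proof}

\begin{theorem}\label{thmsub}
For all $f\in W^{l,p}(\Omega)$, $|\alpha|=m\le l$ and $r>0$,
\[
[D^\alpha Tf]_{r,\R^n}\le c\,[\,|\nabla^mf|\,]_{r,\Omega}.
\]
\end{theorem}

\begin{proof}
Let $g=|\nabla^mf|$ and let $E\subset G$ be open. The inverse of $R_z$ is $L$-Lipschitz, so it increases Lebesgue measure by a factor of at most $L^n$. Hence Lemma~\ref{point} and Minkowski's inequality give
\begin{equation}\label{onE}
\|D^\alpha Tf\|_{L^p(E)}\le c\int_Q\|g\circ R_z\|_{L^p(E)}\,dz\le c\,L^{n/p}\,|Q|\,\sup_{z\in Q}\|g\|_{L^p(R_z(E))}.
\end{equation}
Let $B$ be a ball of radius $r$ and take $E=B\cap G$. By Lemma~\ref{refl}, each $R_z(E)$ lies in $\Omega$ and in a ball of radius $Lr$. By Lemma~\ref{cover}, the right-hand side of \eqref{onE} is then at most $c[g]_{r,\Omega}$. On $B\cap\Omega$ we have $|D^\alpha Tf|\le g$, and Lemma~\ref{cover} gives the same bound. Finally, $\partial\Omega$ has measure zero.
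\end{proof}

Multiplying by $\phi(r)^{-1/p}$ and taking the supremum over $r<\delta$, we obtain \cite[Corollary~2.1]{FL}, without the condition on $\supp f$ imposed there.

\begin{cor}\label{corsub}
For all $f\in W^{l,p}(\Omega)$, $|\alpha|\le l$ and $\delta\in\,]0,\infty]$,
\[
\|D^\alpha Tf\|_{M^{\phi,\delta}_p(\R^n)}\le c\sum_{|\beta|=|\alpha|}\|D^\beta f\|_{M^{\phi,\delta}_p(\Omega)}.
\]
\end{cor}

\begin{remark}\label{weak}
The proof of \eqref{onE} involves only classical derivatives in $G$, and it also yields the fact that $Tf\in W^{l,p}(\R^n)$. With $E=G$ it gives
\begin{equation}\label{onG}
\|Tf\|_{W^{l,p}(G)}\le c\|f\|_{W^{l,p}(\Omega)}.
\end{equation}
Suppose first that $f\in C_c^\infty(\R^n)$. For $x\in G$, let $P$ be the Taylor polynomial of $f$ at $x$ of degree $l$. By \eqref{repro} and \eqref{kernel}, for $|\alpha|\le l$,
\[
|D^\alpha(Tf-f)(x)|=\Big|\int D_x^\alpha K(x,y)\,\big(f(y)-P(y)\big)\,dy\Big|\le C_f\,\rho(x)^{l+1-|\alpha|}.
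\]
Since $\rho(x)\le(M+1)\operatorname{dist}(x,\Omega)$, the function equal to $Tf-f$ on $G$ and to $0$ on $\overline\Omega$ is of class $C^l$. Thus $Tf\in C^l(\R^n)$, and $Tf\in W^{l,p}(\R^n)$ by \eqref{onG}. The restrictions of such $f$ are dense in $W^{l,p}(\Omega)$ (translate in the $x_n$ direction, mollify and cut off), so the general case follows from \eqref{onG} by passing to the limit.
\end{remark}

\subsection{Bounded subgraphs}

Let $V=W\times\,]a,b[$ be a product of $n$ bounded open intervals, and let
\begin{equation}\label{H}
\mathcal H=\{x:\ \bar x\in W,\ a<x_n<\varphi(\bar x)\}\subset V,
\end{equation}
where $\varphi:W\to\R$ has Lipschitz constant at most $M$. Extend $\varphi$ to $\R^{n-1}$ with the same Lipschitz constant and let $\Omega$ be its subgraph, so that $\mathcal H=\Omega\cap V$. If $f\in W^{l,p}(\mathcal H)$ vanishes near $\partial V$, its extension by zero $f_0$ belongs to $W^{l,p}(\Omega)$, and one defines $T_{\mathcal H}f=Tf_0$. Theorem~\ref{thmsub} and Lemma~\ref{cover} give, for $|\alpha|=m\le l$ and $r>0$,
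\begin{equation}\label{estH}
[D^\alpha T_{\mathcal H}f]_{r,\R^n}\le c\,[\,|\nabla^mf_0|\,]_{r,\Omega}\le c\,[\,|\nabla^mf|\,]_{r,\mathcal H}.
\end{equation}

\section{Burenkov's operator on general Lipschitz open sets}

We work with the class of open sets considered in \cite{FL}. For an open set $V$, let $V_d$ be the set of its points at distance greater than $d$ from $\partial V$.

\begin{defi}
An \emph{atlas} $\mathcal A$ consists of a number $d>0$ and a finite or countable family of open sets $V_j$ and isometries $\lambda_j$ of $\R^n$ with the following properties. Each $\lambda_j(V_j)=W_j\times\,]a_j,b_j[$ is a product of open intervals, each $(V_j)_d$ is nonempty, $D:=\sup_j\operatorname{diam}V_j<\infty$, and $\kappa:=\sup\sum_j\chi_{V_j}<\infty$.

An open set $\Omega$ is \emph{of class $C^{0,1}_M(\mathcal A)$} if the sets $(V_j)_d$ cover $\Omega$, each of them meets $\Omega$, and for each $j$ one of the following holds:
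\begin{itemize}
\item[(a)] $V_j\subset\Omega$;
\item[(b)] $\mathcal H_j:=\lambda_j(\Omega\cap V_j)$ has the form \eqref{H} in the box $\lambda_j(V_j)$, for a function $\varphi_j>a_j+d$ with Lipschitz constant at most $M$.
\end{itemize}
\end{defi}

Let $u\in W^{l,p}(\Omega\cap V_j)$ vanish near $\partial V_j$. In case (a), $T_ju$ is the extension of $u$ by zero. In case (b), $T_ju=\big(T_{\mathcal H_j}(u\circ\lambda_j^{-1})\big)\circ\lambda_j$, where $M$, $\omega$ and the numbers $c(\alpha)$ are the same for all $j$. In both cases
\begin{equation}\label{estj}
[D^\alpha T_ju]_{r,\R^n}\le c\,[\,|\nabla^mu|\,]_{r,\Omega\cap V_j},\qquad |\alpha|=m\le l,\quad r>0,
\end{equation}
with $c$ independent of $j$. In case (a) this is Lemma~\ref{cover}. In case (b) it is \eqref{estH}, since an isometry preserves balls and measure and changes $|\nabla^mu|$ by at most a factor depending on $n$ and $m$.

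The local operators are patched together by functions $\eta_j\in C_c^\infty(V_j)$ such that $\sum_j\eta_j^2=1$ on $\Omega$ and $|D^\alpha\eta_j|\le C_0$ for all $j$ and $|\alpha|\le l$, where $C_0$ depends only on $n$, $l$ and $\mathcal A$; see \cite[p.~265]{Bu}. Burenkov's operator on $\Omega$ is
\begin{equation}\label{defTgen}
Tf=\sum_j\eta_j\,T_j(\eta_jf).
\end{equation}

\begin{theorem}\label{thmgen}
Let $\Omega$ be a bounded or unbounded open set of class $C^{0,1}_M(\mathcal A)$, and let $l\in\N$. Then \eqref{main} holds for all $p\in[1,\infty[$, $\phi:\,]0,\infty[\,\to\,]0,\infty[$, $\delta\in\,]0,\infty]$, $f\in W^{l,p}(\Omega)$ and $|\alpha|\le l$. The constant $c$ depends only on $n$, $l$, $M$, $\mathcal A$ and the data $\omega$, $c(\alpha)$ fixed in the definition of $T$.
\end{theorem}

\begin{proof}
Let $g=\sum_{|\beta|\le|\alpha|}|D^\beta f|$. By \eqref{norm}, it suffices to show that $\|D^\alpha Tf\|_{L^p(B)}\le c[g]_{r,\Omega}$ for every ball $B=B_r(x)$ in $\R^n$.

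Let $J$ be the set of indices $j$ for which $V_j$ meets $B$, and let $B^*=B_{r+D}(x)$. Then
\begin{equation}\label{overlap}
\sum_{j\in J}\chi_{V_j}\le\kappa\,\chi_{B^*}.
\end{equation}
Each $V_j$ contains a ball of radius $d$, so integrating \eqref{overlap} gives $\#J\le\kappa\,(r+D)^n/d^n$. In particular, the sum \eqref{defTgen} is locally finite.

Put $v_j=\eta_jT_j(\eta_jf)$. Leibniz's rule and \eqref{estj} give $[D^\alpha v_j]_{r,\R^n}\le c[g]_{r,\Omega\cap V_j}$. Since $\supp v_j\subset V_j$ and each point lies in at most $\kappa$ of the sets $V_j$,
\[
\int_B|D^\alpha Tf|^p\le\kappa^{p-1}\sum_{j\in J}\int_B|D^\alpha v_j|^p\le c^p\sum_{j\in J}[g]_{r,\Omega\cap V_j}^p .
\]
If $r\le D$, the last sum is at most $\#J\,[g]_{r,\Omega}^p\le\kappa(2D/d)^n[g]_{r,\Omega}^p$. If $r>D$, then $B^*$ has radius less than $2r$, and by \eqref{overlap} and Lemma~\ref{cover} the sum is at most
\[
\sum_{j\in J}\int_{\Omega\cap V_j}g^p\le\kappa\int_{\Omega\cap B^*}g^p\le5^n\kappa\,[g]_{r,\Omega}^p .
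\]
Taking $p$-th roots completes the proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BH} J.H. Bramble and S.R. Hilbert, \emph{Estimation of linear functionals on Sobolev spaces with application to Fourier transforms and spline interpolation}, SIAM J. Numer. Anal. \textbf{7} (1970), 112--124.

\bibitem{Bu} V.I. Burenkov, \emph{Sobolev Spaces on Domains}, Teubner-Texte zur Mathematik 137, Teubner, Stuttgart, 1998.

\bibitem{Ca} A.P. Calder\'on, \emph{Lebesgue spaces of differentiable functions and distributions}, Proc. Sympos. Pure Math. IV, Amer. Math. Soc., Providence, 1961, 33--49.

\bibitem{FL} M.S. Fanciullo and P.D. Lamberti, \emph{On Burenkov's extension operator preserving Sobolev-Morrey spaces on Lipschitz domains}, Math. Nachr. \textbf{290} (2017), 37--49. Statements are cited from the preprint arXiv:1603.02534.

\bibitem{GT} D. Gilbarg and N.S. Trudinger, \emph{Elliptic Partial Differential Equations of Second Order}, 2nd ed., Springer, Berlin, 1983.

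\bibitem{HKT} P. Haj\l asz, P. Koskela and H. Tuominen, \emph{Sobolev embeddings, extensions and measure density condition}, J. Funct. Anal. \textbf{254} (2008), 1217--1234.

\bibitem{He} M.R. Hestenes, \emph{Extension of the range of a differentiable function}, Duke Math. J. \textbf{8} (1941), 183--192.

\bibitem{Jo} P.W. Jones, \emph{Quasiconformal mappings and extendability of functions in Sobolev spaces}, Acta Math. \textbf{147} (1981), 71--88.

\bibitem{LVe} P.D. Lamberti and V. Vespri, \emph{Remarks on Sobolev-Morrey-Campanato spaces defined on $C^{0,\gamma}$ domains}, Eurasian Math. J. \textbf{10} (2019), no.~4, 47--62.

\bibitem{LVi} P.D. Lamberti and I.Y. Violo, \emph{On Stein's extension operator preserving Sobolev-Morrey spaces}, Math. Nachr. \textbf{292} (2019), 1701--1715. Statements are cited from the preprint arXiv:1812.02267.

\bibitem{St} E.M. Stein, \emph{Singular Integrals and Differentiability Properties of Functions}, Princeton University Press, Princeton, 1970.

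\bibitem{ZYY} C. Zhu, D. Yang and W. Yuan, \emph{Extension theorem and Bourgain-Brezis-Mironescu-type characterization of ball Banach Sobolev spaces on domains}, arXiv:2307.11392.

\end{thebibliography}

\end{document}
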